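\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\PAL}{\ensuremath{\mathit{PAL}}}
\newcommand{\APAL}{\ensuremath{\mathit{APAL}}}
\newcommand{\PAPAL}{\ensuremath{\mathit{APAL}^+}}
\newcommand{\BAPAL}{\ensuremath{\mathit{BAPAL}}}
\newcommand{\Lpal}{\mathcal{L}_{\mathit{pal}}}
\newcommand{\Lapal}{\mathcal{L}_{\mathit{apal}}}
\newcommand{\Lpapal}{\mathcal{L}^+_{\mathit{apal}}}
\newcommand{\Lsub}{\mathcal{L}_{\mathit{sub}}}
\newcommand{\allsub}{{\blacksquare}}
\newcommand{\allpos}{{\boxplus}}
\newcommand{\ext}[2]{[\![#1]\!]_{#2}}

\title{A Short Proof that Positive and Arbitrary\\ Announcements are Incomparable}
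\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arbitrary public announcement logic (\APAL) has a quantifier over announcements of epistemic formulas. In its variant \PAPAL, the quantifier ranges over positive formulas only. Van Ditmarsch, French and Hales proved that, for two or more agents, neither logic is at least as expressive as the other. We give a short, self-contained proof of this theorem that uses neither refinements nor bisimulations. Each direction compares a finite chain with the same chain minus its last state, and one locality lemma serves for both. The proof needs a single atom, and shows that the logics are already incomparable on finite models.
\end{abstract}

\section{Introduction and overview}

In public announcement logic (\PAL) \cite{plaza}, one evaluates $[\psi]\phi$ by deleting the states where $\psi$ is false and testing $\phi$ in what remains. Arbitrary public announcement logic (\APAL) \cite{apal} adds formulas $\Box\phi$, which say that $[\psi]\phi$ holds for every epistemic $\psi$. Van Ditmarsch, French and Hales \cite{papal} introduced the logic \PAPAL, whose quantifier $\allpos$ ranges only over the \emph{positive} $\psi$, those in which no knowledge operator lies under a negation. Their main expressivity theorem is that \APAL\ and \PAPAL\ are incomparable for multiple agents. Other restrictions of the quantifier are studied in \cite{bapal,almost}, and \cite{survey} surveys the area.

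The only proof of the theorem that we know of is the one in \cite[Section 5]{papal}. For each direction it takes a family of infinite chains, determines the refinement relation on them, and uses this to classify the positive announcements. It then shows, by a separate induction for each logic, that bounded bisimulations between submodels of those chains preserve formulas of bounded depth.

We remove the quantifiers over formulas before any argument about depth begins. This takes two observations.
\begin{itemize}
\item Suppose that only the atom $p$ varies and only agent $a$ is ever uncertain about it. Then the whole model folds onto any link along which $p$ changes, so a positive announcement that keeps such a link keeps everything. On these models \PAPAL\ reduces to \PAL.
\item On submodels of a suitable chain with $p$ true just at its two ends, $\Box$ can be replaced by the quantifier $\allsub$ over \emph{all} submodels.
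\end{itemize}
In both cases we arrive in \PAL\ extended with $\allsub$, whose formulas cannot see the far end of a long chain. It remains to give a formula of the other logic that does see it.

Several ingredients are not new. From \cite{papal} we take the plan of comparing chains that differ far from the actual state, and the idea that \APAL\ respects depth when enough sets are definable. Our first observation extends \cite[Lemma 5.8]{papal}, which concerns the submodels of one particular chain. The extension covers the chains with which Kooi separated \APAL\ from \PAL\ (see the second proof of \cite[Proposition 2.16]{papal}), so a finite form of his example finishes that direction. We prove every fact that we use.

Section~\ref{sec.prelim} fixes the definitions. Section~\ref{sec.sub} establishes two properties of $\allsub$. Section~\ref{sec.expr} proves the theorem, and ends with a by-product that answers a question from \cite{bapal} on Boolean announcements.

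\section{Public announcement logics}\label{sec.prelim}

Fix a countable set $A$ of agents with distinct members $a$ and $b$, and a countable set $P$ of atoms with a member $p$. We allow $A=\{a,b\}$ and $P=\{p\}$.

\subsection{Structural notions}

\begin{definition}
A \emph{model} $M=(S,\sim,V)$ has a non-empty set $S$ of states, an equivalence relation $\sim_c$ on $S$ for each $c\in A$, and a set $V(q)\subseteq S$ for each $q\in P$. We write $M_s$ for $M$ with designated state $s$. For non-empty $X\subseteq S$, the \emph{submodel} $M|X$ is obtained by restricting the relations and the valuation to $X$.
\end{definition}

A pair $s\sim_c t$ is a \emph{$c$-link}. The \emph{ball} $B_k(s)$ is the set of states reachable from $s$ by at most $k$ links, and the \emph{component} of $s$ is the union of these balls. We call $M_s$ \emph{constant} if all states in the component of $s$ satisfy the same atoms.

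\begin{definition}
Let $n$ be a positive multiple of $4$. A \emph{chain of length $n$} is a model with states $0,\dots,n$ in which $i$ and $i+1$ are $a$-linked for even $i$ and $b$-linked for odd $i$. There are no other links between distinct states, and all atoms other than $p$ are false everywhere. For such a chain $M$ we put $M^-=M|\{0,\dots,n-1\}$.
\end{definition}

Note that $0$ is alone in its $b$-class and $n$ is alone in its $a$-class.

\subsection{Syntax and semantics}

\begin{definition}
\emph{Epistemic} formulas are built from atoms with $\neg$, $\wedge$ and $K_c$ ($c\in A$). The other Boolean connectives are abbreviations, and $L_c$ stands for $\neg K_c\neg$. \emph{Positive} formulas are built from atoms and negated atoms with $\wedge$, $\vee$ and $K_c$. The language $\Lpal$ extends the epistemic language with the construct $[\psi]\phi$. The languages $\Lapal$, $\Lpapal$ and $\Lsub$ extend $\Lpal$ with the constructs $\Box\phi$, $\allpos\phi$ and $\allsub\phi$, respectively.
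\end{definition}

\begin{definition}
Atoms and Boolean connectives are interpreted as usual. Writing $\ext{\psi}{M}=\{t\in S\mid M_t\models\psi\}$ and $M|\psi=M|\ext{\psi}{M}$, the other clauses are:
\[\begin{array}{lcl}
M_s\models K_c\phi &\text{iff}& M_t\models\phi \text{ for all } t\sim_c s,\\
M_s\models [\psi]\phi &\text{iff}& M_s\not\models\psi \text{ or } (M|\psi)_s\models\phi,\\
M_s\models \Box\phi &\text{iff}& M_s\models[\psi]\phi \text{ for all epistemic } \psi,\\
M_s\models \allpos\phi &\text{iff}& M_s\models[\psi]\phi \text{ for all positive } \psi,\\
M_s\models \allsub\phi &\text{iff}& (M|X)_s\models\phi \text{ for all } X \text{ with } s\in X\subseteq S.
\end{array}\]
\end{definition}

We say that $\psi$ \emph{defines} the set $\ext{\psi}{M}$ in $M$. A set is \emph{definable} if some epistemic formula defines it. The following is a version of \cite[Lemma 2.13]{papal}.

\begin{lemma}\label{lem.def}
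If $\{s\}$ is definable in a submodel of a chain, then so is every subset of the component of $s$ in that submodel.
\end{lemma}

\begin{proof}
If $\delta$ defines $\{t\}$ and $t\sim_c u$ with $u\neq t$, then the $c$-class of $t$ is $\{t,u\}$, so $L_c\delta\wedge\neg\delta$ defines $\{u\}$. Following links from $s$, we define every singleton in the component. Disjunctions give the other subsets.
\end{proof}

\subsection{Relative expressivity}

The logics \PAL, \APAL\ and \PAPAL\ are given by $\Lpal$, $\Lapal$ and $\Lpapal$. Two formulas are \emph{equivalent on} a class of models if they define the same set in each model of the class. One logic is \emph{at least as expressive as} another if each formula of the second is equivalent, on all models, to a formula of the first. Two logics are \emph{incomparable} if this fails in both directions.

Every semantic clause refers only to the given model and its submodels. Hence we have the \emph{replacement} principle: on a class closed under submodels, replacing a subformula by an equivalent one yields an equivalent formula.

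\section{Quantifying over submodels}\label{sec.sub}

The auxiliary operator $\allsub$ is a propositional quantifier in the sense of Fine \cite{fine}: $\allsub\phi$ amounts to $\forall q\,[q]\phi$ for a new atom $q$. Unlike $\Box$ and $\allpos$, it does not let a formula see beyond its depth. The \emph{depth} of a formula in $\Lsub$ is given by $d(q)=0$ for atoms $q$, and
\begin{align*}
d(\neg\chi)=d(\allsub\chi)&=d(\chi), & d(\psi\wedge\chi)&=\max\{d(\psi),d(\chi)\},\\
d(K_c\chi)&=d(\chi)+1, & d([\psi]\chi)&=d(\psi)+d(\chi).
\end{align*}
Sets $X$ and $Y$ \emph{agree on} $B$ if $X\cap B=Y\cap B$.

\begin{lemma}[Locality]\label{lem.local}
Let $\phi\in\Lsub$, let $X$ and $Y$ be sets of states of a model $M$, and let $s\in X\cap Y$. If $X$ and $Y$ agree on the ball $B_{d(\phi)}(s)$ of $M$, then $(M|X)_s\models\phi$ iff $(M|Y)_s\models\phi$.
\end{lemma}

\begin{proof}
We use induction on $\phi$, for all $X$, $Y$ and $s$. Atoms and Boolean connectives are immediate. Put $B=B_{d(\phi)}(s)$.

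\textbf{Case $K_c\chi$.} The sets $X$ and $Y$ contain the same states $t\sim_c s$. The induction hypothesis applies at each of them, since $B_{d(\chi)}(t)\subseteq B$.

\textbf{Case $[\psi]\chi$.} For $t\in B_{d(\chi)}(s)$ we have $B_{d(\psi)}(t)\subseteq B$. So, by the hypothesis for $\psi$, the sets $\ext{\psi}{M|X}$ and $\ext{\psi}{M|Y}$ agree on $B_{d(\chi)}(s)$. If neither contains $s$, then $[\psi]\chi$ holds on both sides. If both do, apply the hypothesis for $\chi$ to these two sets.

\textbf{Case $\allsub\chi$.} Suppose $(M|X)_s\models\allsub\chi$ and $s\in Z\subseteq Y$. Then $(M|(Z\cap X))_s\models\chi$. As $Z\cap X$ and $Z$ agree on $B$, the hypothesis gives $(M|Z)_s\models\chi$. The converse is symmetric.
\end{proof}

In a chain, $B_k(1)\subseteq\{0,\dots,k+1\}$. This gives the following special case.

\begin{corollary}\label{cor.local}
Let $\phi\in\Lsub$ and let $M$ be a chain of length $n>d(\phi)+1$. Then $M_1\models\phi$ iff $M^-_1\models\phi$.
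\end{corollary}

The next lemma is the counterpart for $\allsub$ of \cite[Lemma 3.2]{apal}.

\begin{lemma}\label{lem.const}
If $M_s$ and $N_t$ are constant and satisfy the same atoms, then they satisfy the same formulas of $\Lsub$.
\end{lemma}

\begin{proof}
Consider all constant pointed models that satisfy exactly these atoms. This class is closed under moving the point along a link and under passing to a submodel containing the point. By induction, each formula has a single truth value throughout the class: $K_c\chi$ and $\allsub\chi$ have the value of $\chi$, and $[\psi]\chi$ has the value of $\psi\to\chi$.
\end{proof}

\section{Expressivity}\label{sec.expr}

We use two chains of each length $n$, shown in Figure~\ref{fig.chains}. In $G$, the atom $p$ is true at the states congruent to $0$ or $3$ modulo $4$. In $H$, it is true at $0$ and $n$ only. We suppress $n$ in the notation.

\begin{figure}[ht]
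\centering
\begin{tikzpicture}[x=1.5cm,y=1.1cm,thick]
\foreach \i in {0,...,8} {\node at (\i,1.7) {\footnotesize $\i$};}
\node at (-0.7,1) {$G$:};
\node at (-0.7,0) {$H$:};
\foreach \i in {0,3,4,7,8} {\node (g\i) at (\i,1) {$p$};}
\foreach \i in {2,5,6} {\node (g\i) at (\i,1) {$\neg p$};}
\node (g1) at (1,1) {$\underline{\neg p}$};
\foreach \i in {0,8} {\node (h\i) at (\i,0) {$p$};}
\foreach \i in {2,...,7} {\node (h\i) at (\i,0) {$\neg p$};}
\node (h1) at (1,0) {$\underline{\neg p}$};
\foreach \i/\j/\ag in {0/1/a,1/2/b,2/3/a,3/4/b,4/5/a,5/6/b,6/7/a,7/8/b} {
  \draw (g\i) -- node[above] {\small $\ag$} (g\j);
  \draw (h\i) -- node[above] {\small $\ag$} (h\j);}
\end{tikzpicture}
\caption{The chains $G$ and $H$ for $n=8$, with the point of evaluation underlined. Deleting the rightmost state gives $G^-$ and $H^-$.}\label{fig.chains}
\end{figure}

\subsection{APAL$^+$ is not at least as expressive as APAL}

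Call a model \emph{plain} if all atoms other than $p$ are false everywhere and no agent other than $a$ links a $p$-state to a $\neg p$-state. Submodels of plain models are plain. The models $G$, $G^-$ and $H^-$ are plain, while $H$ is not.

\begin{lemma}\label{lem.plain}
On plain models, $\allpos\chi$ is equivalent to $\chi\wedge[p]\chi\wedge[\neg p]\chi$ for every $\chi\in\Lpal$. Consequently, every formula of $\Lpapal$ is equivalent on plain models to a formula of $\Lpal$.
\end{lemma}

\begin{proof}
The formula $\allpos\chi$ implies the conjunction because $p\vee\neg p$, $p$ and $\neg p$ are positive. Conversely, let $M$ be plain, let the conjunction hold in $M_s$, and let $\psi$ be positive and true in $M_s$. We show that $(M|\psi)_s\models\chi$.

Suppose first that no link of $M|\psi$ joins a $p$-state to a $\neg p$-state. Let $\ell$ be whichever of $p$ and $\neg p$ holds at $s$. Both $(M|\psi)_s$ and $(M|\ell)_s$ are constant and the latter satisfies $\chi$, so Lemma~\ref{lem.const} applies.

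Otherwise $\psi$ holds in $M$ at a $p$-state $u$ and a $\neg p$-state $v$ with $u\sim_a v$. Let $f$ send all $p$-states of $M$ to $u$ and all other states to $v$. Then $t$ and $f(t)$ satisfy the same atoms. Moreover, $t\sim_c t'$ implies $f(t)\sim_c f(t')$: for $c=a$ because $u\sim_a v$, and for $c\neq a$ because $f(t)=f(t')$. It follows by induction on positive $\eta$ that
\[ M_{f(t)}\models\eta \quad\text{implies}\quad M_t\models\eta \qquad\text{for all states } t. \]
Indeed, literals, $\wedge$ and $\vee$ are clear, and if $K_c\eta$ holds at $f(t)$ and $t'\sim_c t$, then $\eta$ holds at $f(t')$ and hence at $t'$. Taking $\eta=\psi$, we see that $\psi$ holds everywhere. Thus $(M|\psi)_s=M_s$, which satisfies $\chi$.

The last claim follows by replacement, starting with the innermost quantifiers.
\end{proof}

The displayed implication is an instance of the familiar preservation property of positive formulas \cite{anb,rml}. We now apply the lemma to a finite form of Kooi's example. Let
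\[ \alpha \;=\; \Box(L_ap\to K_bL_ap). \]

\begin{lemma}\label{lem.alpha}
For every length $n$, we have $G^-_1\models\alpha$ and $G_1\not\models\alpha$.
\end{lemma}

\begin{proof}
In $G^-$ the only definable sets are the whole domain, the $p$-states, the $\neg p$-states and $\emptyset$. Indeed, these four sets are closed under Boolean operations, and $K_c$ fixes each of them for $c\neq a$. The operator $K_a$ fixes the first and sends the others to $\emptyset$, because every $a$-class contains both a $p$-state and a $\neg p$-state. So an epistemic announcement true at $1$ keeps either all states or just the $\neg p$-states. Afterwards $L_ap$ is true everywhere or false everywhere. Hence $G^-_1\models\alpha$.

In $G$ the formula $K_ap$ defines $\{n\}$, so $\{0,1,2\}$ is definable by Lemma~\ref{lem.def}. In $G|\{0,1,2\}$ the formula $L_ap$ is true at $1$ and false at $2$, and $1\sim_b2$. Hence $G_1\not\models\alpha$.
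\end{proof}

\begin{theorem}\label{thm.one}
No formula of $\Lpapal$ is equivalent to $\alpha$ on finite models.
\end{theorem}

\begin{proof}
Otherwise, by Lemma~\ref{lem.plain}, $\alpha$ is equivalent on finite plain models to some $\phi\in\Lpal\subseteq\Lsub$. By Lemma~\ref{lem.alpha}, $\phi$ distinguishes $G_1$ from $G^-_1$ for every length $n$. This contradicts Corollary~\ref{cor.local}.
\end{proof}

\subsection{APAL is not at least as expressive as APAL$^+$}

We turn to $H$. For $\phi\in\Lapal$, let $\phi^*\in\Lsub$ be the result of replacing every $\Box$ by $\allsub$.

\begin{lemma}\label{lem.star}
For every length $n$ and every $\phi\in\Lapal$, the formulas $\phi$ and $\phi^*$ are equivalent on the submodels of $H$.
\end{lemma}

\begin{proof}
By replacement it suffices to show that $\Box\chi$ and $\allsub\chi$ are equivalent on these models for $\chi\in\Lsub$. Clearly $\allsub\chi$ implies $\Box\chi$. Conversely, let $M$ be a submodel of $H$ with $M_s\models\Box\chi$, and let $X$ be a set of states of $M$ containing $s$. We show that $(M|X)_s\models\chi$.

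If $M_s$ is constant, then so is $(M|X)_s$. Announcing a tautology shows that $M_s\models\chi$, so Lemma~\ref{lem.const} applies.

Otherwise the component $I$ of $s$ in $M$ includes $\{0,1\}$ or $\{n-1,n\}$. In the first case $p\wedge L_a\neg p$ defines $\{0\}$ in $M$, and in the second case $p\wedge L_b\neg p$ defines $\{n\}$. By Lemma~\ref{lem.def}, $X\cap I$ is definable in $M$, and therefore $(M|(X\cap I))_s\models\chi$. As $X\cap I$ and $X$ agree on every ball around $s$ in $M$, Lemma~\ref{lem.local} gives $(M|X)_s\models\chi$.
\end{proof}

Positive announcements, on the other hand, are sensitive to the last state of $H$. Let
\[ \beta \;=\; \allpos L_bK_a\neg p. \]

\begin{lemma}\label{lem.beta}
For every length $n$, we have $H^-_1\models\beta$ and $H_1\not\models\beta$.
\end{lemma}

\begin{proof}
In $H^-$ the formula $K_a\neg p$ holds at $2$, so $L_bK_a\neg p$ holds at $1$. This remains so after announcing $\neg p$, and $p$ is false at $1$. As $H^-$ is plain, Lemma~\ref{lem.plain} gives $H^-_1\models\beta$.

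In $H$ the positive formula $K_bp\vee K_b\neg p$ defines $\{0,\dots,n-2\}$. If $\psi$ defines $\{0,\dots,j\}$, where $0<j<n$, and $c$ is the agent linking $j$ to $j+1$, then $K_c\psi$ defines $\{0,\dots,j-1\}$. Repeating this step yields a positive formula that defines $\{0,1\}$. In $H|\{0,1\}$ the formula $K_a\neg p$ is false at both states. Hence $H_1\not\models\beta$.
\end{proof}

\begin{theorem}\label{thm.two}
No formula of $\Lapal$ is equivalent to $\beta$ on finite models.
\end{theorem}

\begin{proof}
If $\phi$ were such a formula, then by Lemmas~\ref{lem.star} and~\ref{lem.beta}, $\phi^*$ would distinguish $H_1$ from $H^-_1$ for every length $n$. This contradicts Corollary~\ref{cor.local}.
\end{proof}

\begin{corollary}
For two or more agents and one or more atoms, \APAL\ and \PAPAL\ are incomparable, both on all models and on finite models. In particular, each is strictly more expressive than \PAL.
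\end{corollary}

\begin{proof}
Formulas that are equivalent on all models are equivalent on finite ones, so Theorems~\ref{thm.one} and~\ref{thm.two} give both forms of incomparability. As $\Lpal$ is contained in both languages, neither $\alpha$ nor $\beta$ has an equivalent in $\Lpal$.
\end{proof}

\subsection{A by-product on Boolean announcements}

The proof of the main theorem is now complete. We add that when $P$ is infinite, an unused atom can play the part of the far end of $H$, as in the separation of \APAL\ from \PAL\ in \cite{apal}. Three states then suffice for Theorem~\ref{thm.two}. The argument also covers the logic \BAPAL, whose quantifier ranges over Boolean formulas. Van Ditmarsch and French \cite{bapal}, who take $P$ to be infinite, leave open whether \APAL\ is at least as expressive as \BAPAL. It is not.

\begin{proposition}
Let $P$ be infinite, and let $\beta'$ be $\beta$ with its quantifier restricted to Boolean announcements. No formula of $\Lapal$ is equivalent to $\beta$, or to $\beta'$, on three-state models.
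\end{proposition}

\begin{proof}
Given $\phi\in\Lapal$, choose an atom $q\neq p$ that does not occur in it. Let $M=H|\{0,1,2\}$, and let $N$ be $M$ with $q$ made true at $2$ only. The states of $N$ have distinct valuations, so every subset of every submodel of $N$ is definable. Thus $\phi$ and $\phi^*$ are equivalent on $N$, and by Lemma~\ref{lem.star} also on $M$. The evaluation of $\phi^*$ never refers to $q$, so $M_1$ and $N_1$ agree on $\phi$.

However, $M_1\models\beta$ by the argument for $H^-$ in Lemma~\ref{lem.beta}. So $M_1\models\beta'$ too, as every Boolean formula is equivalent to a positive one. Announcing $\neg q$ refutes both formulas in $N_1$.
\end{proof}

\section{Conclusion}

The incomparability of \APAL\ and \PAPAL\ follows from one locality lemma, applied to two valuations on the same finite frame. On $G$ the positive quantifier reduces to three fixed announcements, while the unrestricted quantifier detects the last state. On $H$ the unrestricted quantifier reduces to quantification over all submodels, while the positive quantifier detects the last state. This recovers the theorem of \cite{papal} and extends it to finite models.

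\end{document}
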